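\documentclass[leqno,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\title{\bf Gauss sums, superoscillations and a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
A theorem of Colombo, Sabadini, Struppa and Yger recovers generalized
quadratic Gauss sums from the values on $[-\pi,\pi]$ of the Fourier
transform of a compactly supported function. We give a short proof which
uses only the binomial formula, one Gaussian integral and Poisson summation.
The proof provides an explicit error bound. It shows that superoscillating
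sums whose degree is polynomial in the frequency cut-off are sufficient,
where the original statement asks for superexponential degree. We also
correct two misprints in that statement.
\end{abstract}

\section{Introduction}\label{intro}

\noindent
Superoscillations arose in quantum mechanics from the weak values of
Aharonov, Albert and Vaidman \cite{aav}, and their mathematical theory is
presented in \cite{memoir}. The basic example is built from the nodes and
weights
\begin{equation}\label{weights}
s_\nu^N=\frac12-\frac{\nu}{N},\qquad
c_\nu^N(a)=\binom{N}{\nu}\Big(\frac12+a\Big)^{N-\nu}\Big(\frac12-a\Big)^{\nu}
\qquad(\nu=0,\dots,N),
\end{equation}
where $N\in\N^*$ and $a\in\R$. The sums
$\sum_\nu c_\nu^N(a)\,e^{is_\nu^Nx}$ only involve frequencies in
$[-1/2,1/2]$, and yet they tend to $e^{iax}$ as $N\to+\infty$, however large
$a$ may be.
\vskip 2mm
\noindent
The {\it generalized quadratic Gauss sums}
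\begin{equation}\label{gauss}
G(-p,\kappa,q)=\sum_{\ell=0}^{q-1}e^{2i\pi(-p\ell^2+\kappa\ell)/q}
\qquad(q\in\N^*,\ p,\kappa\in\Z)
\end{equation}
govern the {\it Talbot carpet}, the pattern that light forms behind a
periodic grating. Indeed, the equation
$i\partial_t\phi+\partial_x^2\phi=0$ turns the Dirac comb on $\Z$, at time
$p/(2\pi q)$, into a comb with mass $G(-p,\kappa,q)/q$ at each point
$\kappa/q$ (see \cite{HB,BK,dHV}). All the frequencies of the comb
contribute to these masses. According to the main theorem of Colombo,
Sabadini, Struppa and Yger \cite[Theorem 3.1]{CSSY}, low frequencies are
nevertheless enough. If $\varphi$ is $\mathscr C^2$, is supported in
$[-1,1]$ and satisfies $\varphi(0)=1$, then $G(-p,\kappa,q)$ is a limit of
explicit linear combinations of values of $\widehat\varphi$ on
$[-\pi,\pi]$. These combinations involve a frequency cut-off $K$ and two
superoscillating sums, whose degrees $N,N'$ are subject to
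$(\log N)/K\to+\infty$ and $(\log N')/K\to+\infty$.
\vskip 2mm
\noindent
Our purpose is to give an elementary proof of this result (Theorem
\ref{main}), under the weaker condition $K^5/\min(N,N')\to0$. The formula
displayed in the arXiv version of \cite{CSSY} lacks two binomial
coefficients and has a wrong sign. We prove the corrected formula, and we
show in Remark \ref{misprints} that both corrections are necessary.
\vskip 2mm
\noindent
The proof in \cite{CSSY} goes through the Schr\"odinger evolution of
distributions, the Galilean transform, an estimate from
\cite[Lemma 2.4]{supershift} for entire functions of exponential type, and
analytic functionals with their carriers. None of these is needed here. The
problem amounts to extrapolating $e^{-2i\pi s(y+t)}$ in both variables $s,t$
to a point at distance of order $K$, and the difficulty is to be uniform in
$K$. Convergence on a fixed compact set is a Bernstein-type theorem, for
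which we refer to \cite[\textsection 3]{several}. Explicit errors for a
single superoscillating sum on the real line are given in \cite{weier},
where they serve to let a cut-off and a degree grow together, as we do below.
\vskip 2mm
\noindent
Our tool is the classical identity
\begin{equation}\label{HS}
e^{\alpha\beta}=\int_\C e^{\alpha z+\beta\bar z}\,d\gamma(z)
\quad(\alpha,\beta\in\C),\qquad
d\gamma(z)=\frac1\pi\,e^{-|z|^2}\,d({\rm Re}\,z)\,d({\rm Im}\,z).
\end{equation}
It holds because the integrations in ${\rm Re}\,z$ and ${\rm Im}\,z$ produce
the factors $e^{(\alpha+\beta)^2/4}$ and $e^{-(\alpha-\beta)^2/4}$. It is an
instance of Bargmann's reproducing formula in the Fock space \cite{Barg}, a
space already linked with superoscillations in \cite{fock}, and its use for
separating two variables is the {\it Hubbard--Stratonovich transformation}
\cite{Hub}. The point is to apply it after centering each variable at its
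target value, so that no large exponential ever appears. We do this in
\textsection\ref{section2}, and we deduce the theorem in
\textsection\ref{section3}.

\section{Decoupling two superoscillating sums}\label{section2}

\noindent
We start with a single sum, divided by its limit:
$$
E_{N,a}(\zeta)=\sum_{\nu=0}^N c_\nu^N(a)\,e^{(s_\nu^N-a)\zeta}
\qquad(\zeta\in\C).
$$
The next lemma is the usual sub-Gaussian estimate for a mean of centered
Bernoulli variables, proved in a way that does not require the weights to be
positive. The probabilistic reading of \eqref{weights}, and the bound on
Taylor coefficients before centering, can be found in
\cite[\textsection 2]{several}. We shall use twice the inequality
\begin{equation}\label{product}
|x_1\cdots x_m-1|\le\prod_{j=1}^m\big(1+|x_j-1|\big)-1
\qquad(x_1,\dots,x_m\in\C),
\end{equation}
which one sees by writing $x_j=1+(x_j-1)$ and expanding.

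\begin{lemma}\label{one}
If $A\ge\max(1,2|a|)$, then
$|E_{N,a}(\zeta)-1|\le e^{A^2|\zeta|^2/N}-1$ for all $\zeta\in\C$.
\end{lemma}

\begin{proof}
By the binomial formula, $E_{N,a}(\zeta)=h(\zeta/N)^N$, where
$$
h(w)=e^{-aw}\Big(\cosh\frac w2+2a\sinh\frac w2\Big).
$$
The $j$-th derivative at $0$ of each of these two factors has modulus at
most $(A/2)^j$, so $|h^{(j)}(0)|\le A^j$ by the Leibniz rule. Moreover
$h(0)=1$ and $h'(0)=0$. Hence, with $r=A|w|$,
$$
|h(w)-1|\le e^r-1-r\le2(\cosh r-1)\le e^{r^2}-1,
$$
since $e^{-r}\ge1-r$ and $2/(2j)!\le1/j!$ for $j\ge1$. Now apply
\eqref{product} to $N$ factors equal to $h(\zeta/N)$.
\end{proof}

\noindent
The Gaussian integral carries this estimate over to two coupled sums.

\begin{proposition}\label{two}
Let $R\ge1$ and $a,b,y\in[-R,R]$. If
$\varepsilon:=1000\,R^4/\min(N,N')\le1/2$, then
\begin{equation}\label{twosums}
\Big|\sum_{\nu=0}^N\sum_{\nu'=0}^{N'}c_\nu^N(a)\,c_{\nu'}^{N'}(b)\,
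e^{-2i\pi s_\nu^N(y+s_{\nu'}^{N'})}-e^{-2i\pi a(y+b)}\Big|\le6\,\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
For $z\in\C$, put $\zeta=-2i\pi(y+b+z)$ and $\zeta'=\bar z-2i\pi a$. We have
$$
s(y+t)=a(y+b)+(s-a)(y+b)+a(t-b)+(s-a)(t-b),
$$
so \eqref{HS}, with $\alpha=-2i\pi(s-a)$ and $\beta=t-b$, gives
$$
e^{-2i\pi s(y+t)}
=e^{-2i\pi a(y+b)}\int_\C e^{(s-a)\zeta}\,e^{(t-b)\zeta'}\,d\gamma(z).
$$
The double sum in \eqref{twosums} is therefore equal to
$$
e^{-2i\pi a(y+b)}\int_\C E_{N,a}(\zeta)\,E_{N',b}(\zeta')\,d\gamma(z).
$$
By the Cauchy--Schwarz inequality,
$$
|\zeta|^2+|\zeta'|^2\le4\pi^2(2R+|z|)^2+(2\pi R+|z|)^2
\le(24\pi^2+1)\,R^2\,(1+|z|^2),
$$
and $24\pi^2+1<250$. Lemma \ref{one} with $A=2R$, together with
\eqref{product}, then yields
$$
|E_{N,a}(\zeta)\,E_{N',b}(\zeta')-1|\le e^{\varepsilon(1+|z|^2)}-1.
$$
As $\gamma$ has mass $1$ and $|e^{-2i\pi a(y+b)}|=1$, the left-hand side of
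\eqref{twosums} is at most
\[
\int_\C\big(e^{\varepsilon(1+|z|^2)}-1\big)\,d\gamma(z)
=\frac{e^\varepsilon}{1-\varepsilon}-1
\le\frac1{(1-\varepsilon)^2}-1\le6\,\varepsilon.\qedhere
\]
\end{proof}

\section{Poisson summation, low frequencies and Gauss sums}\label{section3}

\noindent
Throughout this section, $q\in\N^*$ and $p,\kappa\in\Z$ are arbitrary, and
$\varphi\in\mathscr C^2(\R,\C)$ is any function with
${\rm Supp}\,\varphi\subset[-1,1]$ and $\varphi(0)=1$. After two
integrations by parts, its Fourier transform
$\widehat\varphi(\xi)=\int_\R\varphi(x)e^{-i\xi x}\,dx$ is seen to satisfy
\begin{equation}\label{decay}
|\widehat\varphi(\xi)|\le\|\varphi''\|_1/\xi^2\qquad(\xi\in\R^*).
\end{equation}
All that we need from the Talbot effect is the following identity. It is a
form of the classical computation of the carpet (compare \cite{HB,dHV} and
\cite[\textsection 3]{CSSY}).

\begin{proposition}\label{talbot}
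One has, with absolute convergence,
\begin{equation}\label{series}
G(-p,\kappa,q)=\sum_{k\in\Z}e^{-2i\pi(pk^2+\kappa k)/q}\,
\widehat\varphi\Big(\frac{2\pi k}{q}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Absolute convergence follows from \eqref{decay}. Since $\varphi$ vanishes at
every non-zero integer, the Poisson summation formula gives
$$
\sum_{m\in\Z}\widehat\varphi\Big(2\pi\Big(m-\frac\ell q\Big)\Big)
=\sum_{n\in\Z}\varphi(n)\,e^{2i\pi n\ell/q}=1\qquad(\ell=0,\dots,q-1).
$$
Thus the indices $k=mq-\ell$, $m\in\Z$, contribute
$e^{2i\pi(-p\ell^2+\kappa\ell)/q}$ to the series. Summing over $\ell$ gives
\eqref{gauss}.
\end{proof}

\noindent
To state the theorem, we keep from \cite{CSSY} the notation
$$
\omega_{\nu,\nu'}^{N,N'}(\kappa)
=\exp\Big(-2i\pi\Big(\frac12-\frac\nu N\Big)
\Big(\kappa+\frac12-\frac{\nu'}{N'}\Big)\Big).
$$
For $K,N,N'\in\N^*$, and with the weights \eqref{weights}, let
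\begin{equation}\label{S}
S_{K,N,N'}=\sum_{k=-K}^K\sum_{\nu=0}^N\sum_{\nu'=0}^{N'}
c_\nu^N\Big(\frac kq\Big)\,c_{\nu'}^{N'}(kp)\,
\omega_{\nu,\nu'}^{N,N'}(\kappa)\,
\widehat\varphi\Big(2\pi\Big(\frac12-\frac\nu N\Big)\Big).
\end{equation}
This sum only involves values of $\widehat\varphi$ on $[-\pi,\pi]$.

\begin{theorem}\label{main}
Let $L=1+|p|+|\kappa|$. If $\min(N,N')\ge2000\,(LK)^4$, then
\begin{equation}\label{error}
|S_{K,N,N'}-G(-p,\kappa,q)|\le
18000\,L^4\,\|\varphi\|_1\,\frac{K^5}{\min(N,N')}
+\frac{q^2\,\|\varphi''\|_1}{2\pi^2K}.
\end{equation}
Consequently
\begin{equation}\label{limit}
G(-p,\kappa,q)=\lim_{K\to+\infty}S_{K,N_K,N'_K}
\end{equation}
for any sequences of positive integers such that $K^5/\min(N_K,N'_K)\to0$.
In particular, \eqref{limit} holds whenever $(\log N_K)/K\to+\infty$ and
$(\log N'_K)/K\to+\infty$.
\end{theorem}

\begin{proof}
By the definition of $\widehat\varphi$,
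$$
\omega_{\nu,\nu'}^{N,N'}(\kappa)\,\widehat\varphi(2\pi s_\nu^N)
=\int_{-1}^1\varphi(x)\,e^{-2i\pi s_\nu^N(x+\kappa+s_{\nu'}^{N'})}\,dx.
$$
For $|k|\le K$ and $|x|\le1$, apply Proposition \ref{two} with $a=k/q$,
$b=kp$, $y=x+\kappa$ and $R=LK$. It shows that the term of index $k$ in
\eqref{S} differs by at most $6000\,(LK)^4\|\varphi\|_1/\min(N,N')$ from
$$
\int_{-1}^1\varphi(x)\,e^{-2i\pi(k/q)(x+\kappa+kp)}\,dx
=e^{-2i\pi(pk^2+\kappa k)/q}\,\widehat\varphi\Big(\frac{2\pi k}q\Big),
$$
which is the term of index $k$ in \eqref{series}. There are $2K+1\le3K$ such
indices. By \eqref{decay}, the terms of \eqref{series} with $|k|>K$
contribute at most $q^2\|\varphi''\|_1/(2\pi^2K)$ in modulus. This proves
\eqref{error}, and \eqref{limit} follows.
\end{proof}

\begin{remark}\label{misprints}
{\rm Theorem 3.1 of \cite{CSSY} corresponds to the last assertion of Theorem
\ref{main}, for $0\le\kappa<q$ and $1\le p<q$ coprime with $q$. The formula
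printed in the arXiv version differs from \eqref{S} in two places, and
neither can be kept.
\begin{enumerate}
\item It has $-kp$ in place of $kp$. With this sign (and with the binomial
coefficients), Theorem \ref{main} applied to $-p$ shows that the limit is
$G(p,\kappa,q)=\overline{G(-p,\kappa,q)}$. For $(p,\kappa,q)=(1,0,3)$, this
is $i\sqrt3$ instead of $-i\sqrt3$.
\item It omits $\binom N\nu\binom{N'}{\nu'}$, although these factors occur
in the proof given there. Without them the sums may diverge. Take
$(p,\kappa,q)=(1,0,2)$, $N'=N$, and $\varphi$ even, non-negative and
supported in $[-1/2,1/2]$, so that $\widehat\varphi(\pi)>0$. Fix $K$ and put
$$
\rho=\frac{(K+1)(2K+1)}4>1,\qquad r=\frac{1-K}{1+K},\qquad
r'=\frac{1-2K}{1+2K}.
$$
Divide the printed sum by $\rho^N$ and let $N\to+\infty$. The terms with
$|k|<K$ tend to $0$ exponentially. The terms $k=\pm K$ are equal, and for
$k=K$ the weights become $r^\nu(r')^{N-\nu'}$. By dominated convergence, the
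quotient tends to $2i\,\widehat\varphi(\pi)/((1-r)(1-r'))\ne0$. (With the
other sign of $kp$, the factor $i$ becomes $-i$.) One can therefore choose
$N_K=N'_K\ge e^{K^2}$ so that the sum has modulus at least $K$.
\end{enumerate}
}
\end{remark}

\end{document}
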